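\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\db}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

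\title{Stochastic developments on sub-Riemannian manifolds without the divergence obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beschastnyi, Habermann and Medvedev obtained the diffusion associated with the Popp volume on an equinilpotentisable sub-Riemannian manifold as a stochastic development from the nilpotent model, provided that certain canonical vector fields are divergence-free. We remove this condition, keeping the model and its symmetry group, by rotating the horizontal part of the soldering form. If the distribution has rank at least four, or if the symmetry group has positive dimension, then the diffusion associated with any smooth volume is the development with respect to a smooth, globally defined Cartan connection. In rank two, we give a counterexample for every model with finite symmetry group. For the remaining models, of rank three, we prove the result up to a time change arbitrarily close to the identity. The proof constructs smooth divergence-free orthonormal horizontal frames by convex integration.
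\end{abstract}

\section{Introduction}

Rolling a Euclidean space along a Riemannian manifold turns Euclidean Brownian motion into Brownian motion on the manifold. This construction, due to Eells, Elworthy and Malliavin, describes the diffusion generated by the Laplace--Beltrami operator through a connection and a single process on a flat model, see Hsu~\cite{hsu}. We study how far the same description is available in sub-Riemannian geometry.

Let $(M,\cD,g)$ be a connected smooth sub-Riemannian manifold of dimension $n$, where $\cD$ is bracket generating of rank $k\geq2$. Each smooth positive volume $\nu$ defines a sub-Laplacian which, in a local orthonormal frame of $\cD$, reads
\[
  \Delta_\nu=\sum_{i=1}^k\left(X_i^2+\divv_\nu(X_i)X_i\right).
\]
We assume throughout that $M$ is equinilpotentisable. This means that the graded Lie algebras $\gr(T_xM)$, together with the metrics on their first layers, are all isomorphic to one algebra $\fn=\fn_{-1}\oplus\dots\oplus\fn_{-s}$. The intrinsic choice of volume is then the Popp volume $\cP$, and the flat model is the Carnot group $N$ with Lie algebra $\fn$. Its canonical diffusion is the horizontal lift of Brownian motion on $\fn_{-1}=\R^k$. We write $H$ for the compact group of graded automorphisms of $\fn$ which are isometric on $\fn_{-1}$, and we set
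\[
  \fg=\fn\rtimes\fh\;,\qquad
  \ker\fh=\{v\in\fn_{-1}\colon Av=0\text{ for all }A\in\fh\}\;.
\]

Beschastnyi, Habermann and Medvedev~\cite{BHM} use Cartan connections modelled on $(\fg,\fh)$ to develop the canonical diffusion onto $M$. Their main result~\cite[Theorem~1.2]{BHM} is that the generator $\frac12\Delta_\cP$ can be obtained exactly when the vector fields determined by $\ker\fh$ are divergence-free. They state the condition through one-dimensional sub-representations of $H$, which is the same for connected $H$. It is a strong restriction. Whenever $\ker\fh\neq0$, it already fails for conformal changes of the metric on $N$, see Section~\ref{sec:examples}.

The connections in~\cite{BHM} are \emph{regular}, that is, their soldering forms induce the tautological identification of $\fn$ with $\gr(T_xM)$ at each graded frame. The canonical connections of Morimoto~\cite{morimoto}, Grong~\cite{grong} and Grong, Slov\'ak~\cite{GS} are regular as well, so they are subject to the same obstruction. Grong and Thalmaier~\cite[Lemma~2.1]{GT} write every sub-Laplacian as the horizontal trace of the Hessian of a compatible affine connection. However, they use all of $\mathfrak{so}(k)$ rather than $\fh$, and in general this does not give a geometry modelled on $N$. For Cartan geometries with a varying model, see Beschastnyi, Cattafi, Mestre~\cite{BCM}.

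Regularity is not needed to define a development. We call a Cartan connection \emph{metric} if its soldering form respects the filtrations and identifies $\fn_{-1}$ isometrically with $\cD$. Such a connection still develops horizontal curves in $N$ to horizontal curves of the same length in $M$. We show that, in this class, the obstruction disappears for all models except some of rank two or three.

The result behind our construction concerns frames. Let $F\to M$ be a Euclidean vector bundle with a flat metric connection. We call a bundle map $F\to\cD$ \emph{divergence-free} if it sends local parallel sections to vector fields with vanishing $\nu$-divergence.

\begin{theorem}\label{thm:frames}
Let $(M,\cD,g)$ be equinilpotentisable of rank $k\geq3$, let $\nu$ be a smooth volume, and let $\iota\colon F\to\cD$ be an isometric embedding of a flat Euclidean bundle of rank $r\geq1$. In each of the following cases there is a smooth section $u$ of $SO(\cD)$, homotopic to the identity, with the stated property.
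\begin{enumerate}
\item[(A)] If $r\leq k-2$, then $u\iota$ is divergence-free.
\item[(B)] If $r=k\geq4$ and $\dim\fn_{-2}\geq2$, then $u\iota$ is divergence-free.
\item[(C)] If $r=k$ and $\eps\in(0,1)$ is given, then $\rho\,u\iota$ is divergence-free for a smooth function $\rho$ with $|\rho-1|<\eps$.
\end{enumerate}
\end{theorem}

Our main result is the following. Neither compactness nor completeness of $M$ is assumed.

\begin{theorem}\label{thm:main}
Let $(M,\cD,g)$ be an equinilpotentisable sub-Riemannian manifold of rank $k$ and let $\nu$ be any smooth volume, for instance the Popp volume. All Cartan connections below are smooth and modelled on $(\fg,\fh)$.
\begin{enumerate}
\item[(i)] If $k\geq4$, or if $\fh\neq0$, there is a metric Cartan connection over $M$ which develops the canonical diffusion on $N$ to the process with generator $\frac12\Delta_\nu$.
\item[(ii)] If $k=3$ and $\fh=0$, then for each $\eps\in(0,1)$ there is a smooth function $\rho$ with $|\rho-1|<\eps$ such that $\frac12\Delta_{\rho\nu}$ is obtained from a metric Cartan connection, and the time-changed generator $\frac12\rho^{-2}\Delta_\nu$ is obtained from a Cartan connection.
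\item[(iii)] For every model with $k=2$ and $\fh=0$, there is a sub-Riemannian manifold with this model such that no Cartan connection, over any non-empty open subset, yields $\frac12\Delta_\cP$.
\end{enumerate}
\end{theorem}

Thus, in every rank other than three, we determine exactly the models for which the Popp diffusion is always a stochastic development. We do not know whether $\rho=1$ can be achieved in (ii). The connections we construct are not canonical and, by~\cite{BHM}, they cannot be regular when the divergence condition fails.

Divergence-free frames have mostly been studied for $\cD=TM$. Gromov~\cite{gromov} constructed them without metric constraints. Paus~\cite{paus} obtained orthonormal ones locally, for analytic metrics in dimension at least three. On closed orientable three-manifolds, Lin~\cite{lin} found three orthogonal divergence-free fields of equal non-zero length and asked which homotopy classes of framings arise in this way. Case (C) shows that all of them do. Whether the length can be made constant is a question of Bryant~\cite[Remark~3]{bryant}, and the case left open in (ii) is its sub-Riemannian counterpart.

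We borrow several ideas from the isometric embedding problem. These are the oscillations of Nash~\cite{nash1} and Kuiper~\cite{kuiper}, the smoothing of Nash~\cite{nash2}, and the device of K\"all\'en~\cite{kallen} of absorbing errors into amplitudes. The recent theorem on smooth isometric immersions of closed surfaces into $\R^4$, see~\cite{surfaces}, is an analogue of case (B) for that problem. We do not use it, and we claim no priority for the general strategy of correcting oscillations to high order. What is specific to our setting is that the brackets of $\cD$ provide the required non-degeneracy for every frame, uniformly under Carnot rescaling.

The article is organised as follows. Section~\ref{sec:overview} reviews stochastic development and reduces the problem to one about frames. Section~\ref{sec:frames} proves Theorem~\ref{thm:frames}. In Section~\ref{sec:cartan}, we deduce Theorem~\ref{thm:main} and discuss examples.

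\section{Overview of Cartan connections and stochastic development}
\label{sec:overview}

Let $\pi\colon P=\cO_H(\cD)\to M$ be the principal $H$-bundle of graded Lie algebra isomorphisms $\fn\to\gr(T_xM)$ which are isometric on $\fn_{-1}$. Everything below applies equally to a reduction of $P$ to an open subgroup of $H$. As the splitting $\fg=\fn\oplus\fh$ is $H$-invariant, a Cartan connection $\omega=\omega_\fn+\omega_\fh$ on $P$ is the same as a principal connection $\omega_\fh$ together with a bundle isomorphism
\[
  \Phi\colon P\times_H\fn\to TM\;,\qquad
  \Phi[p,\omega_\fn(\zeta)]=\db\pi(\zeta)\quad\text{for }\zeta\in T_pP\;.
\]
Put $V=P\times_H\fn_{-1}$ and $X=\Phi|_V$, and let $\nabla$ be the metric connection on $V$ induced by $\omega_\fh$. For a regular connection, $X$ is the tautological isometry $\iota\colon V\to\cD$. The subbundle $V_0=P\times_H\ker\fh$ is flat, and its local parallel sections are the sections $[p(\cdot),v]$ with $v\in\ker\fh$ and $p(\cdot)$ a local section of $P$. They do not depend on $\omega_\fh$.

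Let $e_1,\dots,e_k$ be an orthonormal basis of $\fn_{-1}$ and let $b$ be Brownian motion on $\R^k$. As in~\cite{BHM}, the development of the canonical diffusion is the projection to $M$ of the solution, up to explosion, of the Stratonovich equation
\[
  \partial p_t=\sum_{i=1}^k\omega^{-1}(e_i)(p_t)\,\partial b^i_t\;.
\]
The vector $\omega^{-1}(e_i)(p)$ is the horizontal lift of $X[p,e_i]$. Applying this field to $f\circ\pi$ gives a component of $\db f\circ X\in\Gamma(V^*)$, and applying it again gives a component of the covariant derivative of $\db f\circ X$. Hence the development has generator $\frac12\Delta^\omega$, where
\begin{equation}\label{eq:generator}
  \Delta^\omega=\sum_{i=1}^k\left(X_i^2-X(\nabla_{X_i}v_i)\right),
  \qquad v_i=[p(\cdot),e_i]\;,\quad X_i=Xv_i\;.
\end{equation}
For $X=\iota$ and $\nu=\cP$, the next statement is the criterion of~\cite{BHM}.

\begin{proposition}\label{prop:criterion}
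Let $X\colon V\to\cD$ be an isometry. There is a metric Cartan connection with $\Phi|_V=X$ and $\Delta^\omega=\Delta_\nu$ if and only if $X|_{V_0}$ is divergence-free.
\end{proposition}

\begin{proof}
Choose a splitting $TM\cong\gr(TM)$ and extend $X$ to $\Phi$ by the tautological map on the other layers. For any $\omega_\fh$, formula~\eqref{eq:generator} gives $\Delta_\nu-\Delta^\omega=X(z)$ for the global section
\[
  z=\sum_i\divv_\nu(X_i)v_i+\sum_i\nabla_{X_i}v_i\in\Gamma(V)\;.
\]
Take a basis which contains a basis of $\ker\fh$. If $e_j\in\ker\fh$, then $\nabla v_j=0$ and so $\langle z,v_j\rangle=\divv_\nu X_j$. This proves necessity, and it shows that $z\perp V_0$ if the condition holds.

Adding a $P\times_H\fh$-valued one-form $\Gamma$ to $\omega_\fh$ changes $z$ by $\sum_i\Gamma(X_i)v_i$. Since $\fh$ acts by skew-symmetric maps, $\fh\cdot\fn_{-1}$ spans $(\ker\fh)^\perp$. Thus $\Gamma\mapsto\sum_i\Gamma(X_i)v_i$ is a bundle map onto $V_0^\perp$, and a smooth right inverse lets us cancel $z$.
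\end{proof}

\section{Divergence-free frames in sub-Riemannian geometry}
\label{sec:frames}

We prove Theorem~\ref{thm:frames} by solving $Y^TY=I$, or its conformal version, among divergence-free maps $Y\colon F\to\cD$. We first find solutions with an arbitrarily small uniform error but no control on derivatives. In sufficiently small Carnot charts, such a map is almost constant and the geometry is almost that of $N$. There, an iteration removes any error below a threshold which depends only on the model.

We assume the hypotheses of Theorem~\ref{thm:frames}, write $\divv=\divv_\nu$, and denote $C^m$ norms by $\|\cdot\|_m$.

\subsection{Approximate solutions}

\begin{lemma}\label{lem:div}
Let $Q\subset\R^n$ be an open cube. Near $\overline Q$, let $\nu$ be a smooth volume and let $E_1,\dots,E_k$ be vector fields whose brackets of length at most $s$ span at every point. There is a linear map $T$ which sends each $f\in C_c^\infty(Q)$ with $\int f\,\db\nu=0$ to a field $\sum_a f_aE_a$ with $f_a\in C_c^\infty(Q)$ such that
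\[
  \divv Tf=f\;,\qquad \|f_a\|_m\leq C_m\|f\|_{m+s}\;.
\]
Each $C_m$ depends only on $Q$, on finitely many derivatives of the data, and on lower bounds for the density of $\nu$ and for the spanning condition.
\end{lemma}

\begin{proof}
The compactly supported Poincar\'e lemma, proved by integrating in one coordinate at a time, gives a field $U$, linear in $f$ and compactly supported in $Q$, with $\divv U=f$ and $\|U\|_m\leq C_m\|f\|_m$. Expand $U$ in iterated brackets. The identity
\[
  \divv(\varphi[A,B])=\divv\big(\divv(\varphi B)A-\divv(\varphi A)B\big)\;,
\]
which is checked by integrating against a test function, shortens a bracket at the cost of one derivative. Apply it at most $s-1$ times.
\end{proof}

For an oriented plane field $\Pi\subset\cD$ and a complex function $z$, let $z_\Pi$ be the endomorphism of $\cD$ which is multiplication by $z$ on $\Pi$ and the identity on $\Pi^\perp$.

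\begin{lemma}\label{lem:plane}
Let $U\subset M$ be a coordinate cube, let $\Pi\subset\cD$ be a smooth oriented plane field over $U$, and let $c\colon U\to[0,1]$ be smooth and equal to $1$ outside a compact set. For every smooth $Z\colon F\to\cD$ and $\eps>0$, there are $\theta\in C_c^\infty(U)$ and a divergence-free $w$ with compact support in $U$ such that
\[
  \big|(e^{\ii\theta})_\Pi Z-c_\Pi Z-w\big|<\eps\;.
\]
\end{lemma}

\begin{proof}
Fix a small $\gamma>0$. Inside a fixed compact subset of $U$, cover the support of $1-c$ by finitely many cubes $U_\alpha$ whose overlap is bounded in terms of $n$. Since $k\geq3$, we can take them so small that each carries a function $\varphi_\alpha$ whose differential has norm at least $1$ on $\cD$ and at most $\gamma$ on $\Pi$.

Let $J_0(a)$ be the mean of $e^{\ii a\sin\vartheta}$ over $\vartheta\in[0,2\pi]$. There are $a_\alpha\in C_c^\infty(U_\alpha)$ such that $c_\alpha=J_0(a_\alpha)$ satisfy $|\prod c_\alpha-c|<\gamma$. Indeed, raise $\max(c,\gamma/2)$ to the powers given by a partition of unity, invert $J_0$ between $0$ and its first zero, and approximate the resulting continuous functions by smooth ones. With frequencies $\lambda_1,\lambda_2,\dots$ to be chosen in turn, set
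\[
  \theta_\alpha=a_\alpha\sin(\lambda_\alpha\varphi_\alpha)\;,\qquad
  Z_\alpha=\Big(\prod_{\beta\leq\alpha}e^{\ii\theta_\beta}\prod_{\beta>\alpha}c_\beta\Big)_\Pi Z\;.
\]
Then $Z_\alpha-Z_{\alpha-1}=G(x,\lambda_\alpha\varphi_\alpha(x))$, where $G(x,\vartheta)$ is smooth, independent of $\lambda_\alpha$, compactly supported in $x\in U_\alpha$, and periodic with mean zero in $\vartheta$. It maps $F$ to $\Pi$, and $|G|\leq2|Z|$.

We drop the index $\alpha$ and work in a parallel frame of $F$. Let $E=\grad\varphi/|\grad\varphi|^2$, with the horizontal gradient, and define
\[
  G_0=G-E\,\db\varphi(G)\;,\qquad
  G_{l+1}=-E\,\partial_\vartheta^{-1}\divv_xG_l\;,
\]
where $\partial_\vartheta^{-1}$ is the primitive with mean zero. Then $\db\varphi(G_0)=0$ and $|G-G_0|\leq2\gamma|Z|$. The divergence of $\sum_{l=0}^{s+1}\lambda^{-l}G_l(x,\lambda\varphi)$ telescopes to $\lambda^{-s-1}(\divv_xG_{s+1})(x,\lambda\varphi)$, which is $O(\lambda^{-1})$ in $C^s$. Lemma~\ref{lem:div} therefore gives a divergence-free $w_\alpha$, compactly supported in $U_\alpha$, within $2\gamma|Z|+O(\lambda_\alpha^{-1})$ of $Z_\alpha-Z_{\alpha-1}$.

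Put $\theta=\sum\theta_\alpha$ and $w=\sum w_\alpha$. For large frequencies, the bounded overlap makes the total error at most $C\gamma$, with $C$ independent of $\gamma$.
\end{proof}

\begin{lemma}\label{lem:approx}
For every $\eps>0$, there are a smooth section $u$ of $SO(\cD)$, homotopic to the identity, and a smooth divergence-free $Y\colon F\to\cD$ with $|Y-u\iota|\leq\eps$ on $M$.
\end{lemma}

\begin{proof}
Take a locally finite cover by coordinate cubes, each with an orthonormal frame $X_1,\dots,X_k$ of $\cD$ and a function $c$ as in Lemma~\ref{lem:plane}, such that the zero sets of these functions cover $M$. List, cube after cube, the endomorphisms $c_\Pi$ for $\Pi=\operatorname{span}(X_a,X_{a+1})$ and $1\leq a<k$, extended by the identity. Call them $A_1,A_2,\dots$ and set $C_j=A_{j+1}A_{j+2}\cdots$. The product is locally finite, $C_0=0$, and on each compact set $C_j=I$ for large $j$.

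Starting from $u_0=I$ and $Y_0=0$, we construct sections $u_j$ of $SO(\cD)$ and divergence-free maps $Y_j$ with
\[
  |u_jC_j\iota-Y_j|\leq(1-2^{-j})\eps\;.
\]
If $A_{j+1}=c_\Pi$, then $u_jC_j\iota=c_{u_j\Pi}Z$ for $Z=u_jC_{j+1}\iota$. Apply Lemma~\ref{lem:plane} to $u_j\Pi$ and $Z$ with tolerance $2^{-j-1}\eps$, and set $u_{j+1}=(e^{\ii\theta})_{u_j\Pi}u_j$ and $Y_{j+1}=Y_j+w$. Both sequences are eventually constant on compact sets, and their limits satisfy the estimate. Scaling all the angles $\theta$ to zero gives the homotopy.
\end{proof}

\subsection{Directions of oscillation}
\label{sec:directions}

Locally, take a parallel orthonormal frame of $F$ and an orthonormal frame of $\cD$, so that maps $F\to\cD$ become $k\times r$ matrices $Y$. Let $E_1,\dots,E_k$ be a constant multiple of the frame of $\cD$ and put $d_a=\divv E_a$. Then $Y$ is divergence-free if and only if the row vector
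\[
  (\divv Y)_i=\sum_a(E_a+d_a)Y_{ai}
\]
vanishes. Let $\cZ=0$ in cases (A) and (B), and $\cZ=\R I$ in case (C). We write $\equiv$ for equality of symmetric $r\times r$ matrices modulo $\cZ$. For injective $Y$ and $B\in\mathfrak{so}(k)\oplus\cZ$, set
\[
  W(B)=BY\quad\text{in cases (A), (B)}\;,\qquad
  W(B)=(Y^T)^{-1}B\quad\text{in case (C)}\;.
\]
In all cases,
\begin{equation}\label{eq:null}
  Y^TW(B)+W(B)^TY\equiv0\;.
\end{equation}

In cases (A) and (C), let $\cQ$ be the identity. In case (B), the operator $B\mapsto\divv W(B)$ never has surjective symbol, and we replace one of its components by a differential consequence. Given a unit vector $p\in\R^k$, define on row vectors
\[
  \cQ f=\Big(fY^{-1}(I-pp^T)\,,\ \sum_bE_b(fY^{-1})_b\Big)\in p^\perp\oplus\R\;.
\]
In all cases, the operator
\[
  \cL B=\cQ\divv W(B)
\]
has order one. Indeed, in case (B) we have
\begin{equation}\label{eq:firstorder}
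\begin{gathered}
  \big(\divv(BY)Y^{-1}\big)_b=\sum_aE_aB_{ab}+\sum_a\big(d_aB+B(E_aY)Y^{-1}\big)_{ab}\;,\\
  \sum_{a,b}E_bE_aB_{ab}=-\sum_{a<b}[E_a,E_b]B_{ab}\;.
\end{gathered}
\end{equation}
The symbol $\sigma(\xi)$ of $\cL$, obtained by replacing each vector field $U$ in the first order part by $\xi(U)$, depends smoothly on the $1$-jets of $Y$, of $E$ and of the density of $\nu$. The coefficients of order zero contain at most one further derivative of $Y$, and they are affine in the second derivatives.

By \emph{flat data} we mean the left-invariant fields $\hat E_a$ on $N$ in exponential coordinates $y\in\R^n$, Lebesgue measure, and a constant matrix $Y^\circ$ with $Y^{\circ T}Y^\circ=I$. For these, $d_a=0$. Given $\xi\in\fn^*=T_0^*N$, we write $p(\xi)=(\xi(e_a))_{a\leq k}$ and $\Omega_{ab}(\xi)=\xi([e_a,e_b])$.

\begin{lemma}\label{lem:cone}
For all flat data there is a finite list of pairs $(\xi_j,B_j)$, with $p_j=p(\xi_j)$ of unit length, with the following properties. The symbol $\sigma_j(\xi_j)$ at $y=0$, formed with $p=p_j$ in case (B), is surjective and annihilates $B_j$. Moreover, $I$ lies in the interior of the convex cone of symmetric matrices generated by the $W(B_j)^TW(B_j)$.
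\end{lemma}

\begin{proof}
It suffices to find a possibly infinite family, since an interior point of a convex cone is interior to the cone on finitely many of its generators. Write $Y=Y^\circ$. For a plane $\Pi\subset\R^k$, let $B_\Pi$ be a unit speed infinitesimal rotation of $\Pi$, so that $P_\Pi=B_\Pi^TB_\Pi$ is the orthogonal projection onto $\Pi$.

We first note that $I$ is interior to the cone generated by the $P_\Pi$ if $\Pi$ ranges over a dense set of planes. Otherwise, there is a symmetric $S\neq0$ with $\operatorname{tr}S\leq0$ and $\operatorname{tr}(SP_\Pi)\geq0$ for all planes. Averaging over $\Pi$ shows that all these traces vanish. Any two eigenvalues of $S$ then sum to zero, which is impossible for $k\geq3$.

In case (A), take a unit vector $v\in\R^r$ and orthonormal vectors $p,p'$ orthogonal to the image of $Y$. The symbol $B\mapsto p^TBY$ is surjective because $p^TB$ ranges over $p^\perp$. For $\Pi=\operatorname{span}(Yv,p')$, it annihilates $B_\Pi$, and $W(B_\Pi)^TW(B_\Pi)=vv^T$. These matrices generate all positive semi-definite ones.

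In case (C), take any plane $\Pi$ and a unit vector $p$ with $Y^Tp\perp\Pi$. The symbol $B\mapsto p^TYB$ is surjective on $\mathfrak{so}(k)\oplus\R I$ and annihilates $B_\Pi$, and $W(B_\Pi)^TW(B_\Pi)=P_\Pi$.

In case (B), formula~\eqref{eq:firstorder} gives
\begin{equation}\label{eq:symbol}
  \sigma(\xi)B=\Big(p^TB\,,\ -\sum_{a<b}\Omega_{ab}B_{ab}\Big)\;.
\end{equation}
The first component is onto $p^\perp$ with kernel $\mathfrak{so}(p^\perp)$. Hence $\sigma(\xi)$ is surjective and annihilates $B_\Pi$ provided that
\begin{equation}\label{eq:admissible}
  p\perp\Pi\;,\qquad\Omega|_\Pi=0\;,\qquad\Omega|_{p^\perp}\neq0\;.
\end{equation}
The quantities $p(\xi)$ and $\Omega(\xi)$ can be chosen independently, and $\Omega(\xi)$ ranges over a space of two-forms of dimension $\dim\fn_{-2}\geq2$. Fix a two-dimensional subspace. For each $\Pi$, it contains some $\Omega\neq0$ vanishing on $\Pi$. If no $p$ completes~\eqref{eq:admissible}, then $p\wedge\Omega=0$ for all $p\in\Pi^\perp$. A non-zero two-form is divisible by at most two independent one-forms, so $k=4$ and $\Omega$ is a multiple of the area form of $\Pi^\perp$. Such a plane is determined by the line $\R\Omega$. The exceptional planes thus form at most a curve in the four-dimensional Grassmannian, and the others are dense. Since $W(B_\Pi)^TW(B_\Pi)=Y^TP_\Pi Y$ with $Y$ orthogonal, the claim follows.
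\end{proof}

The conclusions of Lemma~\ref{lem:cone} are stable under perturbation, and the matrices $Y^\circ$ form a compact set. We can therefore fix finitely many lists and numbers $\eta,\varrho>0$, depending only on $\fn$, $r$ and the case, such that each $Y^\circ$ is assigned a list with the following property. Let $Q_i=(-i\varrho,i\varrho)^n$. Suppose that, on $Q_3$, the frame $E$ and the density are within $\eta$ of the flat data in $C^s$, that $\|Y-Y^\circ\|_1\leq2\eta$, and that $|\xi-\xi_j|\leq\eta$. Then the following statements hold on $Q_3$.
\begin{enumerate}
\item[(S1)] The brackets of $E$ of length at most $s$ span uniformly, $Y^TY\geq\frac12I$, and $\sum_a(p_j)_a\xi(E_a)\geq\frac12$. The symbol $\sigma_j(\xi)$ has a uniformly bounded right inverse $R$.
\item[(S2)] Let $B_j'$ be the orthogonal projection of $B_j$ onto $\ker\sigma_j(\xi_j)$. Every symmetric $h$ with $|h-I|\leq\eta$ can be written as
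\[
  h=\sum_j\beta_j(h)\,W(B_j')^TW(B_j')\;,\qquad\beta_j(h)\geq\eta\;.
\]
\end{enumerate}
Here $R$, $B_j'$ and $\beta_j$ are smooth functions, with bounded derivatives, of $\xi$, $h$ and the $1$-jets of the data. To define $\beta_j$, start from a representation of $I$ with strictly positive coefficients and add the correction of least norm.

\subsection{Charts close to the nilpotent model}

We use the anisotropic rescaling familiar from Rothschild and Stein~\cite{RS}.

\begin{lemma}\label{lem:atlas}
There are constants $c_0,c_1,\dots$, depending only on $\fn$ and $\varrho$, with the following property. Given a smooth $Y\colon F\to\cD$, an integer $m_0\geq1$ and $\eps>0$, there is a locally finite family of charts $\kappa_\alpha\colon Q_3\to M$, with frames as in Section~\ref{sec:directions}, such that:
\begin{enumerate}
\item[(a)] the sets $\kappa_\alpha(Q_1)$ cover $M$, and each chart meets at most $c_0$ others;
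\item[(b)] in each chart, $E$, a constant multiple of the density of $\nu$, and $Y$ are within $\eps$ of $\hat E$, $1$ and $Y(0)$, respectively, in $C^{m_0}$;
\item[(c)] the changes of coordinates and of frames have $C^m$ norm at most $c_m$ for $m\leq m_0$;
\item[(d)] for every $m$, the $C^m$ norms of the objects in (b) and (c) are bounded uniformly in $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a splitting $TM\cong\gr(TM)$. Extend the metric of $\fn_{-1}$ to an $H$-invariant one on $\fn$ with orthogonal layers, and extend $e_1,\dots,e_k$ to an orthonormal basis with $e_i\in\fn_{-w_i}$. A local section of $P$ gives a frame $X_1,\dots,X_n$ of $TM$. Two such frames differ by an $H$-valued function, and all are orthonormal for one Riemannian metric $g_0$. For small $\mu>0$, set
\[
  \kappa_{x,\mu}(y)=\exp\Big(\sum_i\mu^{w_i}y_iX_i\Big)(x)\;,\qquad
  E_i=\kappa_{x,\mu}^*(\mu^{w_i}X_i)\;.
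\]
As $\mu\to0$, the pull-back of any smooth function converges to its value at $x$ in $C^\infty(\overline Q_3)$, locally uniformly in $x$. The structure functions $c_{ij}^l$ of the $X_i$ vanish for $w_l>w_i+w_j$ and agree with those of $\fn$ for $w_l=w_i+w_j$. Hence the structure functions $\tilde c_{ij}^{\,l}=\mu^{w_i+w_j-w_l}c_{ij}^l\circ\kappa_{x,\mu}$ of the $E_i$ converge to those of $\fn$. Since $\sum y_iE_i$ is the radial field, the dual coframe $\theta$ is recovered from the linear equation
\[
  \dot\zeta(t)=v-\tilde c_{ty}(y,\zeta(t))\;,\qquad\zeta(0)=0\;,
  \qquad\text{where }\zeta(t)=t\,\theta_{ty}(v)\;.
\]
It follows that $E_i\to\hat E_i$, and that the normalised density tends to $1$, in the same sense.

Choose locally finite covers $O_l\Subset O_l'\Subset M$, for $l\geq1$, with a section of $P$ and a parallel orthonormal frame of $F$ near each $\overline{O_l'}$. For each $x$, choose $l(x)$ with $x\in O_{l(x)}$ and use the corresponding frames. There is a function $\mu_*\leq1$, locally bounded away from zero, such that the following holds for $\mu\leq\mu_*(x)$. The map $\kappa_{x,\mu}$ embeds $\overline Q_3$ into $O'_{l(x)}$. The full frame, the density and $Y$ are within a prescribed small constant of their limits in $C^{m_0+l(x)}$. The derivatives of orders $1$ to $m_0+l(x)$ of the pulled back $H$-valued transition functions are at most $1$.

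Put $\mu(x)=\inf_z(\mu_*(z)+c\operatorname{dist}_{g_0}(x,z))>0$ and $\kappa_x=\kappa_{x,\mu(x)}$. For small $c>0$, the function $\mu$ varies by at most a factor of two on each chart. The continuous Riemannian metric for which the fields $\mu^{w_i}X_i$ are orthonormal is then uniformly equivalent to the Euclidean metric in every chart. In particular, for this metric, $\kappa_x(Q_1)$ contains a ball about $x$ of a fixed radius $c'$, and $\kappa_x(Q_3)$ has bounded diameter.

Take the charts centred at a maximal $c'$-separated set. Their inner cubes cover $M$. Balls of radius at most $c'$ are uniformly doubling and the distance is a length metric, so a ball of any fixed radius contains boundedly many centres. This gives (a) and local finiteness, while (b) holds by construction.

A change of coordinates $\Theta$ satisfies $\db\Theta=E^\beta(\Theta)\,A\,(E^\alpha)^{-1}$. Here $E^\alpha$ and $E^\beta$ are the matrices of the full frames, and $A$ is an $H$-valued transition function times a dilation with ratio in $[\frac14,4]$. Differentiating repeatedly gives (c). Finally, for each $m$, only finitely many centres have $l(x)\leq m$, which gives (d).
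\end{proof}

\subsection{The iteration step}

Fix an atlas as in Lemma~\ref{lem:atlas}, with $m_0\geq s$ and $\eps\leq\eta$. For each chart, fix a constant matrix $Y^\alpha$ with $Y^{\alpha T}Y^\alpha=I$ and its assigned list. Norms are now suprema over all charts. By normalising the transplants of one cutoff function, we obtain functions $\chi_\alpha$, compactly supported in $\kappa_\alpha(Q_2)$, with $\sum\chi_\alpha^2=1$ and with derivatives controlled by those of the atlas. We write $|\cdot|_\cZ$ for the norm of the component orthogonal to $\cZ$.

A smooth divergence-free $Y$, all of whose norms $\|Y\|_m$ are finite, is said to be of \emph{type} $(t,\ell)$ if
\begin{align}
  \|Y-Y^\alpha\|_1&\leq\eta-t^{-1}\quad\text{in each chart}\;,\label{eq:t1}\\
  \|Y\|_{2\ell}&\leq t^{60\ell}\;,\label{eq:t2}\\
  |(1-t^{-\ell})I-Y^TY|_\cZ&\leq t^{-\ell-1}\;.\label{eq:t3}
\end{align}

\begin{proposition}\label{prop:step}
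For each integer $\ell\geq120$, there is $t_0(\ell)$ with the following property. Let $Y$ be of type $(t,\ell)$ with $t\geq t_0(\ell)$, let $t'=t^{11/10}$ and let $\ell'\in\{\ell,\ell+1\}$. Then there is a smooth divergence-free $Y'$ with finite norms which satisfies~\eqref{eq:t3} for $(t',\ell')$ and
\begin{equation}\label{eq:increment}
  \|Y'-Y\|_m\leq t^{32m-\ell/3}\qquad\text{for }0\leq m\leq2\ell+2\;.
\end{equation}
The threshold $t_0(\ell)$ depends only on $\ell$, the model, and bounds for the frames, densities and transition maps up to a finite order, which itself depends only on $\ell$ and the model.
\end{proposition}

\begin{proof}
Set
\[
  \delta=t^{-\ell}\;,\quad\delta'=(t')^{-\ell'}\;,\quad
  \Lambda=t^{31}\;,\quad\tau=t^{32}\;,\quad L=2\ell+64+32s\;.
\]
We write $f\in a\cS$ if $\|f\|_m\leq C_ma\Lambda^m$ for all $m$. All constants are independent of $t$, $Y$ and the chart, and each involves only finitely many derivatives of the atlas. We impose finitely many conditions on $t$, which gives the stated dependence of $t_0$. The class $\cS$ is preserved by products, by changes of chart, and by composition with smooth functions having bounded derivatives.

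\smallskip
\emph{Step 1: smoothing.} Let $e$ be the component of $\delta^{-1}((1-\delta)I-Y^TY)$ orthogonal to $\cZ$. Then $|e|\leq t^{-1}$. The estimate $\|Y^TY\|_{2\ell}\leq C\|Y\|_0\|Y\|_{2\ell}$ gives $\delta\|e\|_{2\ell}\leq Ct^{60\ell}$. In each chart, convolve at scale $\Lambda^{-1}$ with a smooth compactly supported kernel of integral one whose moments of orders $1,\dots,2\ell$ vanish. Patching with the $\chi_\alpha^2$ yields $\tilde Y$ and $\tilde e$ with
\begin{equation}\label{eq:smooth}
  \|Y-\tilde Y\|_0+\delta\|e-\tilde e\|_0\leq Ct^{-2\ell}\;,\qquad
  \|Y-\tilde Y\|_1\leq Ct^{31-2\ell}\;.
\end{equation}
Moreover, $\tilde e\in t^{-1}\cS$, and by~\eqref{eq:t1} both $\tilde Y$ and its first derivatives lie in $\cS$. From now on, $W$, $\cQ$ and $\cL$ are formed with $\tilde Y$, which need not be divergence-free. For large $t$, properties (S1) and (S2) apply, and $\cL$ maps $\cS$ to $\Lambda\cS$. All linear operations are extended complex linearly.

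\smallskip
\emph{Step 2: single waves.} Fix a chart and an entry $j$ of its list. Let $\tau\leq\lambda\leq C\tau$, and let $\psi$ be a real function on an open subset of $Q_2$, with bounded derivatives and $|\db\psi-\xi_j|\leq\eta$. Amplitudes are compactly supported in this subset. We have
\[
  e^{-\ii\lambda\psi}\cL e^{\ii\lambda\psi}=\ii\lambda\sigma+\cL\;,\qquad\sigma=\sigma_j(\db\psi)\;.
\]
The differential operator $\cK=-(\ii\lambda)^{-1}R\cL$ maps $\cS$ to $t^{-1}\cS$, and $\cN=\sum_{l=0}^L\cK^l$ satisfies
\begin{equation}\label{eq:neumann}
  (\ii\lambda\sigma+\cL)\cN=\ii\lambda\sigma+\cL\cK^L\;.
\end{equation}
Call a wave $e^{\ii\lambda\psi}A$ with $A\in\tau\cS$ \emph{good} if
\[
  e^{-\ii\lambda\psi}\cQ\divv(e^{\ii\lambda\psi}A)\in t^{64-L}\cS\;.
\]
We claim that a good wave differs from a divergence-free map, compactly supported in $Q_2$, by a term $w$ with
\begin{equation}\label{eq:remainder}
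  \|w\|_m\leq C_mt^{-2\ell}\tau^m\qquad\text{for all }m\;.
\end{equation}
Write its divergence as $e^{\ii\lambda\psi}f$, so that $f\in t^{64}\cS$. By Lemma~\ref{lem:div} and the choice of $L$, it suffices to show that $f\in t^{64-L}\cS$. This is the definition in cases (A) and (C). In case (B), write $f\tilde Y^{-1}=f'+\zeta p_j^T$ with $f'p_j=0$. The first component of $\cQ$ gives $f'\in t^{64-L}\cS$, and the second then gives
\[
  \ii\lambda(U\psi)\zeta+U\zeta\in\tau t^{64-L}\cS\;,\qquad U=\sum_b(p_j)_bE_b\;.
\]
By (S1), $U\psi\geq\frac12$. Thus $\zeta\in t^a\cS$ implies $\zeta\in t^{\max(a-1,64-L)}\cS$. Applying this $L$ times proves the claim.

We need two kinds of good waves. First, take $\psi(y)=\xi_j(y)$ and a scalar $a\in\cS$, and put
\begin{equation}\label{eq:free}
  A=W\big(\cN(aB_j')\big)\;.
\end{equation}
This wave is good by~\eqref{eq:neumann}, since $\sigma B_j'=0$. The map $a\mapsto A-aW(B_j')$ is linear and sends $\cS$ to $t^{-1}\cS$. By~\eqref{eq:null}, $\tilde Y^TA+A^T\tilde Y\equiv0$.

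Second, take any $\psi$ as above and a complex symmetric $S\in\cS$. Put
\[
  A_0=\tfrac12\tilde Y(\tilde Y^T\tilde Y)^{-1}S\;,\qquad
  f_0=e^{-\ii\lambda\psi}\cQ\divv(e^{\ii\lambda\psi}A_0)\in\tau^2\cS\;.
\]
By~\eqref{eq:neumann} and~\eqref{eq:null}, the amplitude $A=A_0-W(\cN((\ii\lambda)^{-1}Rf_0))$ defines a good wave with
\begin{equation}\label{eq:forced}
  A\in\tau\cS\;,\qquad\tilde Y^TA+A^T\tilde Y\equiv S\;.
\end{equation}

\smallskip
\emph{Step 3: the mean of the quadratic term.} Let $\gamma=(\alpha,j)$ run over all charts and all entries of their lists. By Lemma~\ref{lem:atlas}(a), there are uniformly bounded positive integers $n_\gamma$ which differ for distinct indices whose charts meet. Put $\psi_\gamma(y)=\xi_j(y)$ in the chart $\alpha$, and $\lambda_\gamma=K^{n_\gamma}\tau$. We fix $K$, in terms of $\eta$, $c_1$ and the lists, so large that
\begin{equation}\label{eq:phases}
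  \Big|\db\Big(\psi_\gamma\pm\frac{\lambda_{\gamma'}}{\lambda_\gamma}\psi_{\gamma'}\Big)-\xi_j\Big|\leq\eta
\end{equation}
on the overlap, in the chart $\alpha$, whenever $n_{\gamma'}<n_\gamma$.

Let $h\in\cS$ be a global symmetric form on $F$ with $|h-I|\leq\eta$. Let $A_\gamma(h)$ be the amplitude~\eqref{eq:free} for $\lambda=\lambda_\gamma$ and $a=\chi_\alpha\sqrt{\beta_j(h)}$. By (S2),
\[
  \sum_\gamma\Real\big(\overline{A_\gamma(h)}^{\,T}A_\gamma(h)\big)=h+\Psi(h)\;,\qquad\Psi(h)\in t^{-1}\cS\;.
\]
If two such forms satisfy $h-h'\in t^{-l}\cS$, then so do the differences of the corresponding scalars $a$, because $\beta_j\geq\eta$. As $\Psi$ is quadratic in these scalars and each of its terms contains a factor $\cK$, we obtain $\Psi(h)-\Psi(h')\in t^{-l-1}\cS$. Following K\"all\'en, define
\[
  h_0=(1-\delta'/\delta)I+\tilde e\;,\qquad h_{l+1}=h_0-\Psi(h_l)\qquad(0\leq l\leq2\ell)\;.
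\]
For large $t$, all these forms are within $\eta$ of $I$, and $h_{l+1}-h_l\in t^{-l-1}\cS$. Thus $h=h_{2\ell}$ satisfies
\begin{equation}\label{eq:mean}
  |h+\Psi(h)-h_0|\leq Ct^{-2\ell}\;.
\end{equation}
We set $v=\sqrt2\,\Real\sum_\gamma e^{\ii\lambda_\gamma\psi_\gamma}A_\gamma(h)$. Then $\tilde Y^Tv+v^T\tilde Y\equiv0$ and $\|v\|_m\leq C_m\tau^m$.

\smallskip
\emph{Step 4: the oscillating part of the quadratic term.} The form $v^Tv-h-\Psi(h)$ is a sum, with bounded overlap, of real parts of waves with symmetric amplitudes in $\cS$. Their phases are $2\lambda_\gamma\psi_\gamma$ and $\lambda_\gamma\psi_\gamma\pm\lambda_{\gamma'}\psi_{\gamma'}$ with $n_{\gamma'}<n_\gamma$. By~\eqref{eq:phases}, Step~2 applies to each of them in the chart of $\gamma$. Using~\eqref{eq:forced}, we find a sum $z$ of real parts of good waves with
\begin{equation}\label{eq:cancel}
  v^Tv+\tilde Y^Tz+z^T\tilde Y\equiv h+\Psi(h)\;,\qquad\|z\|_m\leq C_m\tau^{m+1}\;.
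\end{equation}

\smallskip
\emph{Step 5: the new error.} By Step~2, there is a real $w$ satisfying~\eqref{eq:remainder} such that
\[
  Y'=Y+\delta^{1/2}v+\delta z+w
\]
is divergence-free. Since $\delta^{1/2}\tau\leq1$, we have $\|Y'-Y\|_m\leq C_m\delta^{1/2}\tau^m$ for all $m$. This gives finite norms and, for large $t$, the bound~\eqref{eq:increment}. Expanding the square and using~\eqref{eq:smooth}, \eqref{eq:mean} and~\eqref{eq:cancel}, we obtain
\begin{align*}
  Y'^TY'&\equiv(1-\delta)I-\delta e+\delta h_0+O\big(t^{-2\ell}+\delta^{3/2}\tau\big)\\
  &=(1-\delta')I+O\big(t^{32-3\ell/2}\big)\;.
\end{align*}
For $\ell\geq120$, we have $\frac32\ell-32>\frac{11}{10}(\ell+2)$. Hence the last error is at most $(t')^{-\ell'-1}$ for large $t$.
\end{proof}

\subsection{Convergence to a smooth frame}

\begin{proof}[Proof of Theorem~\ref{thm:frames}]
The order of the choices matters. First take $m_0\geq\max(240,s)$ larger than the order of the atlas bounds used in Proposition~\ref{prop:step} for $\ell=120$. By Lemma~\ref{lem:atlas}(a)--(c), one value $t_0(120)$ works for all atlases with this $m_0$ and tolerance at most $\eta$. Fix a large $t\geq t_0(120)$.

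Next, apply Lemma~\ref{lem:approx} with an error much smaller than $t^{-121}$, and multiply the resulting map by $(1-t^{-120})^{1/2}$. This gives $u$ and a divergence-free $Y$ which satisfies~\eqref{eq:t3} for $(t,120)$ and $|Y-u\iota|\leq t^{-1}$. Only now choose the atlas, by applying Lemma~\ref{lem:atlas} to $Y$ and $m_0$ with tolerance $\eta/4$. Let $Y^\alpha$ be the matrix of $u\iota$ at the centre of the chart $\alpha$. Then $Y$ is of type $(t,120)$. The atlas stays fixed from here on.

If Proposition~\ref{prop:step} is applied with $\ell'=\ell$, the result is of type $(t',\ell)$. Indeed, for large $t$,
\[
  \|Y'-Y\|_1\leq t^{-8}\leq t^{-1}-(t')^{-1}\;,\qquad
  \|Y'\|_{2\ell}\leq t^{60\ell}+t^{64\ell}\leq(t')^{60\ell}\;.
\]
We may thus repeat the step with fixed $\ell$ as often as we wish. During such a run, summing~\eqref{eq:increment} gives
\[
  \|Y'\|_{2\ell+2}\leq C+2t^{64(\ell+1)}\;,
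\]
where $t$ is the current parameter and $C$ is the norm at the start of the run. This holds for either choice of $\ell'$ in the current step. After finitely many steps, the bound is below $(t')^{60(\ell+1)}=t^{66(\ell+1)}$, and also $t'\geq t_0(\ell+1)$. At that step we choose $\ell'=\ell+1$, obtain a map of type $(t',\ell+1)$, and begin a new run.

This produces maps $Y_q$ of type $(t_q,\ell_q)$ with $t_{q+1}=t_q^{11/10}$ and $\ell_q\to\infty$. For fixed $m$, estimate~\eqref{eq:increment} gives $\|Y_{q+1}-Y_q\|_m\leq t_q^{-1}$ once $\ell_q\geq96m+3$. Hence $Y_q$ converges in $C^\infty$ to a divergence-free $Y_\infty$ with $Y_\infty^TY_\infty\equiv I$. Its uniform distance from $X_0=u\iota$ tends to zero as the initial value of $t$ increases.

We can therefore write $Y_\infty=\rho X$ with $X$ an isometric embedding close to $X_0$. Here $\rho=1$ in cases (A) and (B), and $|\rho-1|<\eps$ in case (C). The endomorphism
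\[
  A=XX_0^T+(I-XX^T)(I-X_0X_0^T)
\]
of $\cD$ is uniformly close to the identity and satisfies $AX_0=X$ and $A^TAX_0=X_0$. Thus $A(A^TA)^{-1/2}u$ is a section of $SO(\cD)$ which is homotopic to $u$ and sends $\iota$ to $X$.
\end{proof}

\section{Cartan connections for prescribed sub-Laplacians}
\label{sec:cartan}

The bracket condition in case (B) holds automatically whenever we need it.

\begin{lemma}\label{lem:rigid}
If $k\geq4$ and $\fh=0$, then $\dim\fn_{-2}\geq2$.
\end{lemma}

\begin{proof}
If $\fn_{-2}=0$, then $\fh=\mathfrak{so}(k)$. Suppose that $\fn_{-2}=\R z$, and write $[a,b]=\Omega(a,b)z$ on $\fn_{-1}$.

If $\Omega$ has rank two, its kernel has dimension at least two and is central in $\fn$. Take a non-zero skew-symmetric map of the kernel, and extend it by zero on its orthogonal complement and on the other layers. It has central image and vanishes on $[\fn,\fn]$, so it lies in $\fh$.

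If $\Omega$ has rank at least four, it is non-zero on every hyperplane. For $v\in\fn_{-1}$, we can thus find $a,b\in\fn_{-1}$ commuting with $v$ such that $[a,b]=z$. The Jacobi identity gives $[v,z]=0$, so $\fn$ has step two. The skew-symmetric endomorphism representing $\Omega$, extended by zero on $z$, is then a non-zero element of $\fh$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $r=\dim\ker\fh$. If $r=0$, apply Proposition~\ref{prop:criterion} with $X=\iota$. Otherwise, we use Theorem~\ref{thm:frames} for $F=V_0$ and $\iota|_{V_0}$. If $\fh\neq0$, then $r\leq k-2$, because a non-zero skew-symmetric map has rank at least two, and case (A) applies. If $\fh=0$ and $k\geq4$, case (B) applies by Lemma~\ref{lem:rigid}. In both cases, we obtain an isometry $X=u\iota\colon V\to\cD$ which is divergence-free on $V_0$, and Proposition~\ref{prop:criterion} provides the connection.
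\end{proof}

\subsection{The rank three case}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Here $V_0=V$. Case (C) gives an isometry $X\colon V\to\cD$ and a function $\rho$ with $|\rho-1|<\eps$ such that $\divv_\nu(\rho X_i)=0$, that is, $\divv_{\rho\nu}X_i=0$. By Proposition~\ref{prop:criterion}, there is a metric Cartan connection with $\Delta^\omega=\sum X_i^2=\Delta_{\rho\nu}$. Replacing $X$ by $\rho^{-1}X$ gives a Cartan connection for which~\eqref{eq:generator} becomes
\[
  \sum_i(\rho^{-1}X_i)^2=\rho^{-2}\left(\Delta_{\rho\nu}-\grad\log\rho\right)=\rho^{-2}\Delta_\nu\;.\qedhere
\]
\end{proof}

Our method cannot give $\rho=1$ here. For $k=3$, the symbol~\eqref{eq:symbol} acts between spaces of the same dimension, so it cannot both be surjective and have a kernel.

\subsection{Conformally flat structures and the rank two case}
\label{sec:examples}

On $N$, multiply the left-invariant metric by $e^{2f}$ for a smooth function $f$. The fields $e^{-w_if}\hat E_i$ define a section of $\cO_H(\cD)$, so the new structure still has model $\fn$. Its Popp volume is a constant multiple of $e^{df}\db y$, where $d=\sum_iw_i$, and
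\[
  \divv_\cP(e^{-f}\hat E_a)=(d-1)e^{-f}\hat E_af\qquad\text{for }a\leq k\;.
\]
If $e_1\in\ker\fh$, the choice $f=y_1$ violates the condition of~\cite{BHM} at every point. This happens, for example, for the product of the three-dimensional Heisenberg group with $\R$, where $k=3$ and $\fh=\mathfrak{so}(2)$, and for the product of two Engel groups, where $k=4$ and $\fh=0$. In both examples, Theorem~\ref{thm:main}(i) nevertheless realises the Popp diffusion as a development. In rank two, the same family shows that an obstruction remains.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Take $f=y_1^{s+1}$. Suppose that a Cartan connection over some open set has $\Delta^\omega=\Delta_\cP$. Since $\fh=0$, formula~\eqref{eq:generator} gives $\Delta_\cP=X_1^2+X_2^2$ locally. Comparing terms of order two and then of order one shows that $(X_1,X_2)$ is a divergence-free orthonormal frame of $\cD$. After changing the sign of $X_2$ if necessary, we can write locally
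\[
  X_1+\ii X_2=e^{-f-\ii\theta}(\hat E_1+\ii\hat E_2)
\]
with $\theta$ real. The divergence vanishes if and only if $(\hat E_1+\ii\hat E_2)((d-1)f-\ii\theta)=0$. As $\hat E_1y_1=1$ and $\hat E_2y_1=0$, this means that
\[
  \hat E_1\theta=0\;,\qquad\hat E_2\theta=-(d-1)(s+1)y_1^s\;.
\]
It follows that
\[
  \big((\ad\hat E_1)^s\hat E_2\big)\theta=\hat E_1^s\hat E_2\theta=-(d-1)(s+1)!\neq0\;.
\]
This is impossible, since brackets of length $s+1$ vanish in $\fn$.
\end{proof}

\end{document}
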